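# A universal robophysical model of (2+1)-dimensional spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

A wheeled robot that steers in response to the slope of a membrane can imitate a freely falling particle of General Relativity (GR). The existing correspondence covers static, axisymmetric metrics, and each membrane serves one particle energy. Here we remove these restrictions by letting the membrane stretch and flow. We give a single control law, containing no information about the target spacetime, whose trajectories are exactly the timelike and null geodesics of a metric set by the membrane's motion. We then prove that every smooth (2+1)-dimensional spacetime is obtained in this way near any finite segment of a timelike geodesic, however long. No symmetry, weak field or small-slope approximation is assumed. One steady membrane gives the equatorial Kerr orbits of all energies, through the ergoregion and the event horizon. For light rays the construction covers arbitrarily large compact regions, and with one added sensor it does so for massive particles as well. We also show why a membrane at rest cannot do the same.

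## 1. Introduction

A marble on a stretched sheet is the usual picture of gravity as curvature, but its orbits are neither Keplerian nor relativistic [1, 2]. Li et al. [3, 4] replaced the marble with a driven vehicle that turns according to the local slope. They mapped its orbits to geodesics of a static, axisymmetric metric and, at small slope, found the speed and slope profiles that produce a given metric of this kind. They also suggested that a rotating deformation might produce frame dragging.

In that prescription, the constant that fixes the launch speed reappears in the slope profile, so each energy needs its own membrane. The Jacobi metrics of GR [5, 6] are likewise tied to one energy. More recently, Reinhardt and Miskin [7] showed that light-driven robots on a plane follow null geodesics of $-I^2dt^2+dx^2+dy^2$, where $I$ is a static intensity pattern. They left time-dependent metrics for future work.

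Flow is a familiar ingredient of other analogs, including Unruh's sonic horizon [8] and the river model built on Painlevé–Gullstrand coordinates [9]. Visser and Weinfurtner [10] matched the Kerr equator outside the horizon to a fluid vortex. They also noted that essentially any 2+1 metric has acoustic form if density, sound speed and flow can be chosen freely. Sound rays, however, trace only null geodesics.

Here we bring flow to the robot and membrane. We first find the spacetime of an arbitrary moving membrane, and then program rotating black holes. Our main result, in Sec. 5, solves the inverse problem without symmetry. The difficulty is that the membrane's height sets both the rate of time and the curvature of space, so the two cannot be chosen independently.

## 2. An active vehicle on a moving membrane

We label points of the fabric by material coordinates $x^i$. At laboratory time $t$ the membrane is a graph over the horizontal plane, with height $z>0$, induced metric $h_{ij}(t,x)$ and strain rate $S_{ij}=\frac12\partial_th_{ij}$. Its motion is prescribed, and fabric may enter and leave at its edges.

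The vehicle has unit heading $e$, a unit axle vector $n$ pointing to its left, and speed $v$ relative to the fabric. Its wheels are a distance $b$ apart, and as in [4, 7] we work in the limit $b\to0$. The wheel speeds average to $v$, and their difference is set by the sideways tilt:

$$\frac{v_L-v_R}{b}=\frac{C\,\partial_nz}{v}.\tag{1}$$

Here $C>0$ is a constant of the vehicle.

The contact points are separated by $bn$, so their velocities relative to the fabric differ by $b\nabla_tn$. Here $\nabla_tn^i=\dot n^i+\Gamma^i_{jk}\dot x^jn^k$ uses the instantaneous connection of $h$. Rolling fixes the forward component of this difference:

$$h(e,\nabla_tn)=\frac{v_L-v_R}{b},\qquad \dot x=ve.\tag{2}$$

For equal wheel speeds on a flat sheet, this is Zermelo's heading rule for a ship in a current [11].

On a membrane at rest, Eqs. 1, 2 give a sideways acceleration $-C\partial_nz$. This is the law $k\sin\theta$ of [4], where $\theta$ is the angle between heading and gradient, with $k$ equal to $C$ times the sine of the tilt. The sine is our choice at finite slope, and it agrees to first order with the forms used in [3, 4].

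We replace the programmed speed profile of [4] with the throttle law

$$v=\beta c,\qquad c=\sqrt{2Cz},\qquad \dot\beta=-(1-\beta^2)\left[\partial_ec+\beta\,S(e,e)\right].\tag{3}$$

The vehicle therefore senses its height, its tilt, and the rate at which the fabric stretches along its body. The initial value $0<\beta\le1$ is arbitrary.

## 3. Identifying the spacetime of a moving membrane

For later use we begin with a wider class of metrics,

$$ds^2=\Phi^2\left(-c^2dt^2+h_{ij}dx^idx^j\right),\tag{4}$$

where $c$ and $\Phi$ are any positive functions of $(t,x)$. Parametrized by $t$, the geodesics of mass $m\ge0$ have Hamiltonian $c\mathcal E$, with $\mathcal E=\sqrt{m^2\Phi^2+|p|_h^2}$. Let $e$ be the direction of $p$ and let $\beta=|p|/\mathcal E$. Hamilton's equations are

$$\dot x=\beta c\,e,\qquad \nabla_tp=-\mathcal Ef,\qquad f\equiv dc+(1-\beta^2)\,c\,d\ln\Phi.\tag{5}$$

Differentiating $p(n)=0$ along the motion gives

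$$h(e,\nabla_tn)=f(n)/\beta.\tag{6}$$

Differentiating $|p|^2$, and remembering that $h$ depends on time, gives $d|p|/dt=-\mathcal Ef(e)-|p|S(e,e)$. For $m>0$ we have $\beta/\sqrt{1-\beta^2}=|p|/m\Phi$, whose logarithmic derivative yields

$$\dot\beta=-(1-\beta^2)\left[f(e)+\beta S(e,e)+\beta\,\frac{d\ln\Phi}{dt}\right].\tag{7}$$

For $m=0$ we have $\beta\equiv1$, which also solves Eq. 7.

Now take $\Phi=1$ and $c=\sqrt{2Cz}$. Then $f(n)/\beta=C\partial_nz/v$, so Eq. 6 is the steering law and Eq. 7 is the throttle law. Every causal geodesic thus solves the vehicle's equations. Conversely, every vehicle state $(x,e,\beta)$ is the initial state of such a geodesic, and solutions are unique. We arrive at the following.

**Result 1.** *On any moving membrane, the trajectories of the vehicle of Eqs. 1–3 are exactly the timelike ($\beta<1$) and null ($\beta=1$) geodesics of*

$$ds^2=-2Cz\,dt^2+h_{ij}(t,x)\,dx^idx^j.\tag{8}$$

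If a particle is momentarily at rest on the fabric, its heading is undefined. We continue the motion with Eq. 5, which is regular there.

We say that a membrane *realizes* a region of spacetime if the region is isometric to part of the spacetime of Eq. 8. One membrane then reproduces all causal geodesics in the region, including their timing.

The membrane's motion cannot be dropped. Sec. A of the Methods proves the following for Eqs. 1, 2 with any throttle.

**Result 2.** *No membrane at rest, with its points representing static observers, reproduces the equatorial Kerr paths at nonzero spin, even for one energy. No axisymmetric membrane at rest reproduces all Schwarzschild orbits with Schwarzschild time proportional to $t$, however the radius is relabeled.*

## 4. Programming black holes with a steady flow

Consider a fixed surface of revolution $z(R)$, and write $\Psi^2=1+z'^2$. Choose a reference height $z_0$ and let $c_0=\sqrt{2Cz_0}$. Let the fabric slide inward along the surface at speed $c_0u(R)$ while turning at angular velocity $c_0\omega(R)$. With $T=c_0t$, Eq. 8 in laboratory coordinates is

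$$ds^2=-\frac z{z_0}dT^2+(\Psi\,dR+u\,dT)^2+R^2(d\varphi-\omega\,dT)^2.\tag{9}$$

We write the target in a form that remains regular at horizons:

$$ds^2=-F\,d\tau^2+2B\,d\tau\,dR+A\,dR^2+R^2(d\phi-\omega\,d\tau-\xi\,dR)^2.\tag{10}$$

The coefficients are smooth functions of $R$, with $B>0$ and $P^2\equiv AF+B^2>0$. A metric given with $B=0$ and $F>0$ takes this form after $\tau\to\tau-R$.

The two metrics agree if

$$z\,(1+z'^2)=z_0P^2,\qquad u=\sqrt{z/z_0-F}.\tag{11}$$

To see this, substitute $\tau=T+\Theta(R)$ and $\phi=\varphi+\int(\omega\Theta'+\xi)\,dR$, where

$$\Theta'=\frac{\Psi^2-A}{B+\Psi u}.$$

Eq. 11 gives $\Psi^2F+\Psi^2u^2=AF+B^2$, and hence $F\Theta'=B-\Psi u$. The coefficient $B$ therefore becomes $B-F\Theta'=\Psi u$. The coefficient $A$ becomes $A+\Theta'(2B-F\Theta')=\Psi^2$. This is Eq. 9. Related changes of slicing appear in [12, 13].

It remains to solve Eq. 11 with $u>0$, which we do in Sec. B of the Methods.

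**Result 3.** *Suppose that on a compact interval of $R>0$ we have $F<P^2$, and that $P$ is either constant or has nowhere vanishing derivative. Then one smooth, steady membrane realizes Eq. 10 on the whole annulus for all time.*

For Schwarzschild, $F=1-2M/R$ and $P=1$, so Eq. 11 is the brachistochrone equation. Its constant solution is a flat sheet with $u=\sqrt{2M/R}$, which is the river of [9]. It is also solved by a cycloidal dome, parametrized by the tilt $\vartheta$:

$$R=z_0(\vartheta+\sin\vartheta\cos\vartheta),\qquad z=z_0\cos^2\vartheta,\qquad u^2=\frac{2M}R-\sin^2\vartheta.\tag{12}$$

Since $\sin\vartheta\le R/z_0$, the dome covers any given annulus when $z_0$ is large.

The flat sheet provides a simple check. In units with $c_0=1$, its strain rate is $\sqrt{2M/R^3}\,\mathrm{diag}(\frac12,-1)$. A circling vehicle has velocity $(\sqrt{2M/R},R\dot\varphi)$ relative to the fabric. The steady-throttle condition $S(e,e)=0$ is then Kepler's law $\dot\varphi^2=M/R^3$. Moreover, $\beta^2=3M/R$ reaches 1 at the photon orbit.

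For Kerr with spin $a$, the equatorial plane is totally geodesic. In ingoing coordinates its metric is

$$ds^2=-\Big(1-\frac{2M}r\Big)d\tau^2+2\,d\tau\,dr-2a\,dr\,d\phi-\frac{4Ma}r\,d\tau\,d\phi+R^2d\phi^2,$$

with $R^2=r^2+a^2+2Ma^2/r$. Completing the square gives $B\,dR=(r^2+a^2)\,dr/R^2$ and $A\,dR^2=-a^2dr^2/R^2$. It follows that

$$F=\frac{r^2-2Mr+a^2}{R^2},\qquad \omega=\frac{2Ma}{rR^2},\qquad P=\frac1{1-Ma^2/r^3}.\tag{13}$$

For $a\ne0$ and $r>(Ma^2)^{1/3}$, we have $dR/dr>0$, $dP/dr<0$ and $F<1<P^2$. Result 3 thus applies to every compact interval in this range. When $|a|<M$, the event horizon lies at $r_+>M>(Ma^2)^{1/3}$. A single membrane therefore carries the prograde, retrograde, scattering and plunging orbits of all energies, including their passage through the horizon.

The example in [4] takes $-g_{tt}=1-r_s/r$ and multiplies the flat spatial metric by its reciprocal. It has $P=(1-r_s/r)^{3/2}/(1-3r_s/2r)$. This is not constant, so the metric differs from Schwarzschild. Result 3 covers it as well, for $r>3r_s/2$.

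## 5. Programming a spacetime with no symmetry

Let $g$ be any smooth Lorentzian metric in 2+1 dimensions. Choose a spacelike slicing by a time $\tau$, with lapse $N$ and slice metric $\gamma$. In coordinates carried along the normals, $g=-N^2d\tau^2+\gamma$. We seek a slicing and a positive function $z_0(\tau)$ such that

$$z=z_0(\tau)N^2,\qquad \gamma-dz^2\ \text{ is flat and positive definite on each slice}.\tag{14}$$

Given these, we write $\gamma-dz^2=|dX|^2$ and place each point of the slice at $(X,z)$ in the laboratory. The normal curves become the points of the fabric, and $h=\gamma$. Setting $dt=d\tau/\sqrt{2Cz_0}$ turns $g$ into Eq. 8.

We solve Eq. 14 around a compact timelike geodesic segment without self-intersections, which we first extend slightly at both ends. In Fermi coordinates $(s,x)$ [14],

$$g_{ss}=-1-\mathcal R_{ij}(s)x^ix^j+O(|x|^3),\qquad g_{si}=O(|x|^2),\qquad g_{ij}=\delta_{ij}+O(|x|^2),$$

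where $\mathcal R$ is the tidal matrix. Let $\bar K(s)$ be the Gaussian curvature at $x=0$ of the surface of constant $s$. We introduce a small width $\delta$ and two unknown functions $U$ and $Z$:

$$x=\delta y,\qquad s=\tau+\delta^2U(\tau,y),\qquad z=z_0(\tau)+\delta^2Z(\tau,y).$$

Below, $\partial$ and the subscripts on $U$ and $Z$ denote derivatives, taken in $y$ unless marked $\tau$.

The lapse is $N=(1+\delta^2U_\tau)/W$, where $-W^2$ is the squared norm of $ds-\delta\,U_i\,dx^i$. The Fermi expansion gives

$$W^2=1-\delta^2\left[\mathcal R(y,y)+|\partial U|^2\right]+O(\delta^3).$$

The first condition of Eq. 14 is therefore

$$U_\tau=\frac Z{2z_0}-\frac12\mathcal R(y,y)-\frac12|\partial U|^2+O(\delta).\tag{15}$$

For the second condition, $\delta^{-2}(\gamma-dz^2)$ has components $\delta_{ij}+\delta^2w_{ij}$. Here $w_{ij}=q_{ij}-U_iU_j-Z_iZ_j+O(\delta)$, and $q_{ij}$ is the quadratic part of $g_{ij}$. The curvature is

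$$\delta^2\left(w_{12,12}-\tfrac12w_{11,22}-\tfrac12w_{22,11}\right)+O(\delta^4).$$

The operator in parentheses sends $q_{ij}$ to $\bar K$ and $U_iU_j$ to $\det\partial^2U$. Flatness thus reads

$$\det\partial^2Z+\det\partial^2U=\bar K(\tau)+O(\delta).\tag{16}$$

We keep the remainders in Eqs. 15, 16. They are smooth in $\delta$, because each comes from dividing by $\delta^2$ a smooth expression that vanishes to second order. The first depends on the unknowns only through $U,\partial U,Z$. By Sec. C of the Methods, the second depends only on $U,\partial U,\partial^2U,\partial Z,\partial^2Z$.

At $\delta=0$ there is an explicit solution with saddle-shaped slices. Since the segment is compact, we can choose a constant $\mu$ so large that $\mu^2+\bar K>0$ and $\mu^2\mathbb 1+\mathcal R$ is positive definite throughout. Then set

$$U_0=\mu\,y^1y^2,\qquad Z_0=z_0\left[\mu^2|y|^2+\mathcal R(y,y)\right],\qquad z_0=\frac12\sqrt{\frac{\mu^2+\bar K}{\det(\mu^2\mathbb 1+\mathcal R)}}.\tag{17}$$

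Eq. 15 holds because $|\partial U_0|^2=\mu^2|y|^2$. Eq. 16 holds because $\det\partial^2U_0=-\mu^2$ and $\det\partial^2Z_0=\mu^2+\bar K$. Physically, the fabric stretches along one axis and contracts along the other, while sliding over a bowl whose shape follows the tidal field.

This solution exists along the entire segment. In addition, $\partial^2Z_0$ is positive definite, so Eq. 16 is elliptic for $Z$. Sec. D of the Methods shows that these two facts give an exact solution of Eqs. 15, 16 for small $\delta$, on the entire segment and for $|y|\le1$.

The resulting slices foliate a neighborhood of the segment, since $1+\delta^2U_\tau=NW>0$. The flat metric $\delta^{-2}(\gamma-dz^2)$ is close to $\delta_{ij}$, so by Sec. C the map $X$ is an embedding and the membrane is a graph. We have reached our main result.

**Result 4.** *Let $\Gamma$ be a compact, embedded timelike geodesic segment in any smooth (2+1)-dimensional spacetime. For every $C>0$ and every finite $k$, a $C^k$ moving membrane realizes an open neighborhood of $\Gamma$. On this membrane, the vehicle of Eqs. 1–3 reproduces every timelike and null geodesic of that neighborhood.*

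In particular, every event of every such spacetime has a realizable neighborhood.

The same method reaches distorted black holes. Suppose that $g_0$ is the metric of a smooth membrane of positive Gaussian curvature over a closed disc, during a finite time. Let $g_\delta$ be any smooth family of metrics through $g_0$. Take $s$ to be laboratory time and $y$ horizontal position, and seek slices $s=U(\tau,y)$ and heights $z=Z(\tau,y)$.

With $z_0=1/2C$, Eq. 14 consists of the flatness condition and $U_\tau=W\sqrt{2CZ}$, where $-W^2$ is now the squared $g_\delta$-norm of $ds-U_i\,dy^i$. The original membrane solves these at $\delta=0$, with $U=\tau$. The covariant Hessian of its height is a nonzero multiple of its second fundamental form, and so is definite. Secs. C and D therefore realize $g_\delta$ on any compact interior region, for small $\delta$.

The dome of Eq. 12 is smooth and positively curved, including at its apex. We may switch off its flow near the axis and cut off the perturbation outside the region of interest. Consequently, *for any smooth family of perturbations of the Schwarzschild equator, all sufficiently small members are realized on any given compact annulus for any given finite time.* The perturbations may depend on time and angle, and the annulus may contain the horizon.

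## 6. Programming large regions

The neighborhood in Result 4 may be narrow. We now take any region of the form (compact interval) × (closed disc) with spacelike slices, of any size, and let the fabric follow the normals.

Let $J_\tau$ be a smooth family of Riemannian metrics on the disc, and let $\psi$ be a smooth function of one variable. Sec. E of the Methods shows that for every small $\epsilon>0$ there is a function $\sigma$ and a family of $C^k$ graphs with

$$h=e^{2\sigma}J_\tau,\qquad z=\epsilon\,\psi(\sigma).\tag{18}$$

Discs with holes, such as excised black holes, are included by extending $J_\tau$ across the holes. We use Eq. 18 in three ways.

First, take $J=\gamma/N^2$, $\psi=e^{2\sigma}$ and $\tau=\sqrt{2C\epsilon}\,t$. Eq. 8 becomes $e^{2\sigma}N^{-2}g$, which has the same null geodesics as $g$.

Second, take $J=\gamma$, $\psi=\sigma$ and $t=\tau$. Then $g$ is Eq. 4 with $\Phi=e^{-z/\epsilon}$ and $c=N/\Phi$. If $c$ is projected as a light pattern, as in [7], a vehicle can read it and set its wheel speeds by Eqs. 6, 7.

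Third, let $g$ be static. Paths of energy $E>N$ per unit mass are geodesics of $J=(E^2/N^2-1)\gamma$ [5]. Take $\psi=\sigma$ and $\epsilon=v^2/C$. Geodesics of $J=e^{-2\sigma}h$ have curvature $-\partial_n\sigma=-C\partial_nz/v^2$ on the surface, which is the steering law at constant speed $v$.

**Result 5.** *On any such region:*

*(a) a moving membrane reproduces all light rays, with their timing, using Eqs. 1–3 at $\beta=1$;*

*(b) a moving membrane and one projected field reproduce all timelike and null geodesics, with their timing;*

*(c) if the metric is static, a terrain at rest reproduces all paths of a given energy $E>\max N$, using a vehicle of sufficiently small constant speed.*

## 7. Discussion

We have extended the correspondence of [3, 4] from one energy to all causal geodesics. We have also extended it from static, axisymmetric metrics to rotating black holes and, locally, to all metrics in 2+1 dimensions. In Results 1, 3 and 4 the controller is the same for every spacetime, and the geometry resides entirely in the membrane. Robots launched at different speeds therefore share one spacetime, as the equivalence principle requires.

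The results are theoretical and have three main limits. First, we impose the wheel speeds of Eq. 1, as two motors and a tilt sensor could. We do not claim that the passive differential of [3] obeys this law on moving fabric. Second, the membrane is driven along a prescribed motion, so we model neither its elastic limits nor the dent made by the vehicle. Long segments in Result 4 can demand large stretches. Third, we have not shown that Eq. 8 realizes every large region for massive particles. Result 5(b) needs an extra field, and whether it can be removed remains open.

The steady flows of Sec. 4 appear the easiest to build. The vehicle of [3] has $C\approx0.73\ \mathrm{m/s^2}$ in our notation, so $z_0=5$ cm gives $c_0\approx0.27$ m/s, within its operating range.

## Data availability

This work involved no experiments, simulations or data.

## Methods

### A. Ruling out a membrane at rest

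Write a stationary metric as $-N^2(d\tau+\mathcal A)^2+\gamma$, with $d\mathcal A=\mathcal B\,\mathrm{vol}_\gamma$. Paths of energy $E$ extremize $\int\big(\sqrt{E^2/N^2-1}\,dl_\gamma-E\mathcal A\big)$ [6]. Their curvature with respect to a fixed normal $n$ is therefore

$$-\frac{\partial_n\ln N}{\beta^2}\pm\frac{N\mathcal B}\beta,\qquad \beta^2=1-\frac{N^2}{E^2},$$

where the sign depends on the sense of travel. Two opposite paths through a point have second-order contact only if $\mathcal B=0$ there.

At every point of a membrane at rest, some line of travel has $\partial_nz=0$. Vehicles moving either way along it have zero geodesic curvature at that point, whatever their speeds. Their paths thus have second-order contact, which any smooth relabeling preserves. Hence $\mathcal B=0$. Kerr has $\mathcal A=2Ma\,d\phi/(r-2M)$, so this forces $a=0$.

For Schwarzschild, let $\tau=\lambda t$, $F=1-2M/r$ and $h=h_1(r)dr^2+h_2(r)d\phi^2$. The combination $\ddot r-\dot r\ddot\phi/\dot\phi$ is independent of the throttle. Equating its values for the vehicle and for a geodesic gives

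$$-\frac{Cz'}{h_1}+\Big(\frac{h_2'}{h_2}-\frac{h_1'}{2h_1}\Big)\dot r^2+\frac{h_2'}{2h_1}\dot\phi^2=-\frac{\lambda^2FM}{r^2}+\Big(\frac{F'}{2F}+\frac2r\Big)\dot r^2+rF\dot\phi^2.$$

This must hold on an open set of velocities, so the coefficients agree. The $\dot r^2$ terms give $h_1=\kappa h_2^2/Fr^4$ with a constant $\kappa>0$. The $\dot\phi^2$ terms then give $h_2=r^2/\Sigma$, where $\Sigma=\kappa+\kappa_1r^2$ and $\kappa_1$ is constant. The remaining terms give $z'=\lambda^2M\kappa/(Cr^2\Sigma^2)$.

A surface of revolution must satisfy $h_1=(d\sqrt{h_2}/dr)^2+z'^2$, that is,

$$\frac\kappa{F\Sigma^2}=\frac{\kappa^2}{\Sigma^3}+\frac{\lambda^4M^2\kappa^2}{C^2r^4\Sigma^4}.$$

Rational functions that agree on an interval are identical. Only the right side has a pole at $r=0$, which is a contradiction.

### B. Constructing the steady profile

If $P$ is constant, take $z=z_0P^2$. Otherwise, let primes denote derivatives in the direction of increasing $P$. Define $z=z_0P^2/(1+Q)$. The first part of Eq. 11 holds if $z'=\sqrt Q$, which is equivalent to

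$$z_0P^2Q'=(1+Q)\left[z_0(P^2)'-(1+Q)\sqrt Q\right].$$

Let $Q_*=[z_0\max(P^2)']^2$. The bracket is negative at $Q=Q_*$, and it is positive throughout the interval for all sufficiently small $Q$.

Start at the end where $P$ is least, with $0<Q<Q_*$. The solution stays bounded away from zero and below $Q_*$, so it is smooth on the whole interval. Since $F<P^2$ on a compact set, a small $z_0$ ensures $z/z_0=P^2/(1+Q)>F$. Hence $u$ is smooth and positive.

### C. Flattening a slice

When $|\nabla z|_\gamma<1$, the metric $\gamma-dz^2$ has curvature

$$\frac{K_\gamma}{1-|\nabla z|^2}-\frac{\det\nabla^2z}{(1-|\nabla z|^2)^2\det\gamma}.\tag{19}$$

Its vanishing is Darboux's equation [15]. For a slice given as the graph of $U$, the Christoffel symbols involve at most two derivatives of $U$. So does $K_\gamma$, by the Gauss equation. Eq. 19 therefore contains no third derivatives and no undifferentiated $z$. It is elliptic in $z$ wherever $\nabla^2z$ is definite.

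For a flat metric on a disc, the connection form of an orthonormal coframe is closed. Rotating the coframe by a primitive of this form makes the coframe closed, and hence equal to $(dX^1,dX^2)$. We fix the integration constants at the center.

The map $X$ then depends continuously on the metric and inherits its differentiability in $\tau$. The construction loses only a fixed number of derivatives, which is harmless because $k$ is arbitrary. Embeddings of a closed disc form a $C^1$-open set. Thus $X$ is an embedding whenever the metric is close enough to one induced by a planar embedding.

### D. Solving the slicing equations

Let $\Omega$ be a disc, $\Omega'$ a smaller closed concentric disc, and $I=[0,\tau_1]$. Consider

$$U_\tau=G(\delta,\tau,y,U,\partial U,Z),\qquad \mathcal K(\delta,\tau,y,U,\partial U,\partial^2U,\partial Z,\partial^2Z)=0,\tag{20}$$

with $G$ and $\mathcal K$ smooth. Suppose that at $\delta=0$ there is a smooth solution $(U_0,Z_0)$ on $I\times\bar\Omega$, along which the matrix $\partial\mathcal K/\partial Z_{ij}$ is definite.

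We show that, for every $k$ and all small $\delta$, Eq. 20 has a $C^k$ solution on $I\times\Omega'$. It differs from $(U_0,Z_0)$ by $O(\delta)$ in $C^k(\Omega')$, uniformly in $\tau$. The tools are standard elliptic theory [16] and the energy method [17].

Write $U=U_0+\eta$ and $Z=Z_0+\zeta$, and place $\bar\Omega$ in a flat torus $\mathbb T$. Let $l=k+6$. We write $\|\cdot\|_j$ for the Sobolev $H^j$ norm, and $\Lambda$ for constants independent of $\delta$ and of the truncation below.

*The constraint.* For $4\le j\le l$, the space $H^{j-2}$ is an algebra of continuous functions. Hence $\mathcal K$ is a smooth map from small $(\eta,\zeta)\in H^j(\mathbb T)\times(H^j\cap H^1_0)(\Omega)$ to $H^{j-2}(\Omega)$, with parameters $\delta$ and $\tau$.

Its $\zeta$-derivative at the background is elliptic and has no zeroth-order term. By the maximum principle, the Fredholm alternative and elliptic regularity, this derivative is an isomorphism. The implicit function theorem, applied uniformly on the compact interval $I$, gives a smooth solution map $\zeta=\mathcal Z(\delta,\tau,\eta)$ with

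$$\|\zeta\|_j\le\Lambda\,(|\delta|+\|\eta\|_j)\qquad\text{whenever}\quad|\delta|+\|\eta\|_j\le\rho.\tag{21}$$

By local uniqueness, the maps for these finitely many $j$ agree once $\rho$ is small.

*The evolution.* Choose $\chi\in C_c^\infty(\Omega)$ equal to 1 on $\Omega'$. On the torus we solve

$$\eta_\tau=\mathcal G[\eta]\equiv\chi\left[G(\delta,\tau,y,U_0+\eta,\partial U_0+\partial\eta,Z_0+\mathcal Z)-\partial_\tau U_0\right],\qquad\eta(0)=0.$$

The bracket vanishes when $\delta,\eta,\partial\eta,\zeta$ all vanish. Let $\Pi_\nu$ project onto Fourier modes of frequency at most $\nu$. We first solve the ordinary differential equation $\eta_\tau=\Pi_\nu\mathcal G[\eta]$ in the range of $\Pi_\nu$.

For a multi-index $|\alpha|\le l$, write

$$\partial^\alpha\mathcal G=V\cdot\partial\,\partial^\alpha\eta+\mathcal Q_\alpha,\qquad V^i=\chi\,\partial G/\partial U_i.$$

In $\mathcal Q_\alpha$, the term with no derivative falling on the unknowns is bounded by $\Lambda(|\delta|+|\eta|+|\partial\eta|+|\zeta|)$. Every other term is a bounded coefficient times a product of derivatives of $\eta$ and $\zeta$ of order at most $l$.

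In each product, all factors but one have order at most $l/2+1\le l-2$, and so are bounded by Sobolev embedding. Eq. 21 then gives $\|\mathcal Q_\alpha\|_0\le\Lambda(|\delta|+\|\eta\|_l)$.

The only term with $l+1$ derivatives integrates by parts:

$$\int\partial^\alpha\eta\;V\cdot\partial\,\partial^\alpha\eta=-\frac12\int(\operatorname{div}V)\,|\partial^\alpha\eta|^2,$$

and $\operatorname{div}V$ is bounded. The projection drops out of the energy identity, because it is self-adjoint and commutes with derivatives. Therefore

$$\frac d{d\tau}\|\eta\|_l^2\le\Lambda\left(\delta^2+\|\eta\|_l^2\right),\qquad\text{so}\qquad\|\eta\|_l^2\le\delta^2\left(e^{\Lambda\tau_1}-1\right).\tag{22}$$

For small $\delta$, the truncated solutions never leave the ball of Eq. 21. They exist on all of $I$.

*The limit.* The time derivatives are bounded in $H^{l-1}$, uniformly in $\nu$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C(I,H^{l-1})$, and the limit retains the bound of Eq. 22.

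The map $\mathcal G:H^j\to H^{j-1}$ is smooth for $4\le j\le l$, so the limit solves $\eta_\tau=\mathcal G[\eta]$. Differentiating this equation repeatedly gives $\eta,\zeta\in C^i(I,H^{l-1-i})$ for $i\le k$. Both functions are therefore jointly $C^k$. They solve Eq. 20 where $\chi=1$, and Eqs. 21, 22 give the stated closeness.

### E. Building a terrain of given conformal shape

Extend $J_\tau$ to the plane so that it is Euclidean outside a fixed compact set. The normalized solution of the Beltrami equation provides global isothermal coordinates that depend smoothly on $\tau$ [18, 19]. These are planar embeddings $X^0_\tau$ with $|dX^0|^2=e^{2\sigma_0}J_\tau$.

Eq. 18 requires $e^{2\sigma}J-\epsilon^2[d\psi(\sigma)]^2$ to be flat. By Eq. 19, this is a second-order equation for $\sigma$ that is smooth in $\epsilon$. At $\epsilon=0$ it reduces to $e^{-2\sigma}(K_J-\Delta_J\sigma)=0$, which $\sigma_0$ solves.

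The linearization there is $-e^{-2\sigma_0}\Delta_J$, an isomorphism from $H^l\cap H^1_0$ to $H^{l-2}$. For small $\epsilon$, uniformly in $\tau$, the implicit function theorem gives a solution $\sigma$ close to $\sigma_0$ in $H^l$ and smooth in $\tau$. By Sec. C, the associated map $X$ is an embedding. The graph $(X,\epsilon\psi(\sigma))$ then has induced metric exactly $e^{2\sigma}J_\tau$.
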